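\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\sS{\mathbb{S}}
\newcommand\sT{\mathbb{T}}
\newcommand\Cont[1]{\mathcal{K}_{#1}}
\newcommand\Lang[1]{\mathcal{L}_{#1}}
\newcommand\CL[1]{\mathcal{C\!L}_{#1}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\gaps{{-}\cdots{-}}
\newcommand\defin[1]{\textbf{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\title[The representation theorem by inverse images]
{The categorical Chomsky-Sch\"utzenberger representation theorem by inverse images}
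\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melli\`es and Zeilberger proved that the context-free languages of arrows in a category $\cC$ are exactly those obtained by intersecting a $\cC$-chromatic tree contour language with a regular language and then applying a functor.
We give a short, self-contained proof of both implications.
A tree contour language can be described without nonterminals, as one homset of the least set of arrows $\gen P$ closed under a finite set $P$ of spliced arrows.
The functor $p$ underlying an automaton satisfies $p^{-1}\gen P=\gen{p^{-1}P}$, and each half of the theorem follows by inspecting the set $p^{-1}P$.
The argument needs no pullbacks of operads, translations between grammars, or normal forms.
\end{abstract}

\maketitle

\section*{Introduction}

In ``The categorical contours of the Chomsky-Sch\"utzenberger representation theorem'' \cite{MZ25}, Melli\`es and Zeilberger moved context-free grammars and finite-state automata from free monoids to arbitrary categories, and showed that the representation theorem of \cite{CS63} survives the move once Dyck words are replaced by contours of trees.
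Their proof takes place in the category of operads.
An automaton over a category is turned into an automaton over an operad, a grammar is pulled back along it, and the pullback is shown to be free on a finite species.
This gives one implication.
For the other, a particular pullback is computed and compared with a universal grammar, by means of a functor that is shown to be fully faithful.

Much of that work serves to keep track of nonterminals.
The starting point of this note is that for contour languages the category already does so.
A contour word derived from a nonterminal $R$ is an arrow $R^u\to R^d$, so a production may be applied to given contour words exactly when the resulting composite exists.
We can therefore forget the nonterminals and keep only a set $P$ of partial operations on arrows, together with the set of arrows $\gen P$ that it generates.
A direct induction shows that the functor $p$ underlying any automaton satisfies
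\[
  p^{-1}\gen P=\gen{p^{-1}P},
\]
where both inverse images are inverse images of plain sets.
This identity yields both halves of the theorem.
For an arbitrary automaton, $p^{-1}P$ is finite, and so it generates a context-free language.
For the automaton that checks the nonterminals of a grammar $G$, the set $p^{-1}P$ is \emph{equal} to the one that generates the contours of the parse trees of $G$.

The theorem, its vocabulary, and the choice of the representing contour language, automaton and functor are all due to Melli\`es and Zeilberger.
The contribution here is the proof, which assumes none of their results.
Section~\ref{sec:cfl} removes the nonterminals from contour languages, Section~\ref{sec:nfa} establishes the identity above, and Section~\ref{sec:rep} deduces the theorem.
Each closes with a comparison to earlier work.

\section{Context-free languages generated by sets of spliced arrows}
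\label{sec:cfl}

We first recall grammars over a category, then show that a grammar whose nonterminals are determined by their types reduces to a set of spliced arrows, and finally apply this to tree contour languages.
The composite of arrows $u:A\to B$ and $v:B\to C$ is written $uv$, and distinct homsets are disjoint.

\subsection{Preliminaries on species and grammars}

A \defin{species} $\sS$ has a set of \emph{colors} and a set of \emph{nodes}, each node having a type $x:R_1,\dots,R_n\to R$ made of colors, with $n\ge0$.
It is \defin{finite} when both sets are.
Its \defin{trees} are defined inductively: given such a node and trees $t_i$ of color $R_i$, the expression $x(t_1,\dots,t_n)$ is a tree of color $R$.

A \defin{spliced arrow} in a category $\cC$ is any nonempty list $f=w_0\gaps w_n$ of arrows of $\cC$.
Its \emph{type} is $(A_1,B_1),\dots,(A_n,B_n)\to(A,B)$, where
\[
  (A_i,B_i)=(\cod w_{i-1},\dom w_i),\qquad (A,B)=(\dom w_0,\cod w_n).
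\]
We regard it as a partial operation on arrows,
\[
  f(u_1,\dots,u_n)=w_0u_1w_1\cdots u_nw_n ,
\]
which is defined precisely when $u_i\in\cC(A_i,B_i)$ for all $i$, and takes values in $\cC(A,B)$.
Functors act on spliced arrows entry by entry.

\begin{defi}\label{def:cfg}
A \defin{context-free grammar} $G=(\cC,\sS,S,\phi)$ consists of a category $\cC$, a finite species $\sS$, a color $S$, and an assignment $\phi$ sending each color to a pair of objects of $\cC$ and each node $x:R_1,\dots,R_n\to R$ to a spliced arrow of type $\phi(R_1),\dots,\phi(R_n)\to\phi(R)$.
A tree of color $R$ has a \emph{value} in the homset $\cC(\phi(R))$, given by
\[
  \phi(x(t_1,\dots,t_n))=\phi(x)\bigl(\phi(t_1),\dots,\phi(t_n)\bigr).
\]
The values of the trees of color $S$ form the \defin{context-free language} $\Lang G$.
The grammar is \defin{$\cC$-chromatic} when $\phi$ is injective on colors.
\end{defi}

\noindent
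Colors play the part of nonterminals and nodes that of productions.
This is \cite[Def.~1.8]{MZ25}, with the functor out of the free operad on $\sS$ specified on generators; the constants of that operad are our trees.

Applying a functor $F:\cC\to\cD$ to the data of $\phi$ gives a grammar $FG$ over $\cD$ with the same trees.
As $F$ preserves composites, it sends the value of a tree in $G$ to its value in $FG$.
Thus
\begin{equation}\label{eq:image}
  F(\Lang G)=\Lang{FG}.
\end{equation}

\subsection{Chromatic grammars as generating sets}

\begin{defi}
Let $P$ be a set of spliced arrows in $\cC$.
A set $X$ of arrows of $\cC$, not necessarily parallel, is \defin{$P$-closed} if it contains $f(u_1,\dots,u_n)$ whenever $f\in P$, all the $u_i$ are in $X$, and the composite is defined.
(This includes the case $n=0$.)
We write $\gen P$ for the least $P$-closed set, and $\gen P(A,B)$ for $\gen P\cap\cC(A,B)$.
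\end{defi}

\begin{lem}\label{lem:chromatic}\
\begin{enumerate}
\item[(a)] Let $G=(\cC,\sS,S,\phi)$ be $\cC$-chromatic, with $\phi(S)=(A,B)$, and let $P$ be the set of all $\phi(x)$ for $x$ a node. Then $\Lang G=\gen P(A,B)$.
\item[(b)] For every finite set $P$ of spliced arrows in $\cC$ and all objects $A,B$, the language $\gen P(A,B)$ is context-free.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $\phi$ is injective on colors, a tree has color $R$ if and only if its value lies in $\cC(\phi(R))$.
It is therefore enough to show that the set $X$ of values of all trees is $\gen P$.
Every $P$-closed set contains $X$, by induction on trees.
And $X$ is $P$-closed: if $\phi(x)(\phi(t_1),\dots,\phi(t_n))$ is defined, then the $t_i$ have the input colors of $x$ by our first observation, so this arrow is the value of the tree $x(t_1,\dots,t_n)$.

(b) Apply (a) to the grammar whose nodes are the elements of $P$ with their own types, whose colors are the pairs occurring in these types together with the start color $(A,B)$, and in which $\phi$ is the inclusion.
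\end{proof}

\subsection{Tree contour languages}

\begin{defi}\label{def:contour}
Let $\sS$ be a finite species.
Its \defin{contour category} $\Cont\sS$ is the free category on the following finite graph.
Each color $R$ gives two vertices $R^u$ and $R^d$.
Each node $x:R_1,\dots,R_n\to R$ gives $n+1$ edges, its \emph{corners}
\[
  x_0:R^u\to R_1^u,\qquad x_i:R_i^d\to R_{i+1}^u\quad(0<i<n),\qquad x_n:R_n^d\to R^d,
\]
to be read as a single edge $x_0:R^u\to R^d$ when $n=0$.
For a color $S$, the \defin{universal grammar} of $(\sS,S)$ is the grammar over $\Cont\sS$ with species $\sS$, start color $S$, and assignment
\[
  R\mapsto(R^u,R^d),\qquad x\mapsto x_0\gaps x_n .
\]
Its language is the \defin{tree contour language} $\CL{\sS,S}$, which is called \defin{$\cC$-chromatic} when $\sS$ and $S$ are the species and start color of a $\cC$-chromatic grammar.
\end{defi}

\noindent
The map $R\mapsto(R^u,R^d)$ is injective, so \emph{every universal grammar is chromatic over its own contour category}.
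Writing $P_\sS$ for the finite set of spliced arrows $x_0\gaps x_n$, Lemma~\ref{lem:chromatic}(a) gives
\begin{equation}\label{eq:contour}
  \CL{\sS,S}=\gen{P_\sS}(S^u,S^d).
\end{equation}

\subsection{Related work}

Definition~\ref{def:contour} is the description of the contour category given in \cite[Rem.~3.9]{MZ25}.\footnote{It is first introduced there by a larger presentation, with generators $(f,i)$ for all operations $f$ of the free operad on $\sS$, and relations saying that $f\mapsto(f,0)\gaps(f,n)$ respects identities and substitution.
Because the operad is free, a functor from that category to any $\cD$ amounts to a well-typed assignment of pairs of objects to colors and of spliced arrows to nodes.
So does a functor $\Cont\sS\to\cD$.
Hence the two categories are isomorphic, with $(x,i)$ corresponding to $x_i$.}
That the nonterminals of a chromatic grammar can be viewed as pairs of objects is also noted in \cite{MZ25}, where chromaticity is the condition that the representing language must meet.
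We use it as the tool of the proof, over contour categories and over categories of runs.
The description of context-free languages by least fixed points goes back to Ginsburg and Rice \cite{GR62}, and its compatibility with homomorphisms, as in \eqref{eq:image}, is developed for general algebras by Mezei and Wright \cite{MW67}.

\section{Finite-state automata and inverse images}
\label{sec:nfa}

We now recall automata over a category, following \cite[Def.~2.7]{MZ25}, and prove the identity announced in the Introduction.

\subsection{Automata over a category}

\begin{defi}
A functor $p:\cQ\to\cC$ has \defin{unique lifting of factorizations} (is \defin{ULF}) if, whenever $p(\alpha)=uv$, there is exactly one factorization $\alpha=\beta\gamma$ with $p(\beta)=u$ and $p(\gamma)=v$.
It is \defin{finitary} if each object and each arrow of $\cC$ has finitely many preimages.
An \defin{automaton} $M=(\cC,\cQ,p,q_0,q_f)$ is a finitary ULF functor $p:\cQ\to\cC$ with two chosen objects of $\cQ$.
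It recognizes the \defin{regular language} $\Lang M=p(\cQ(q_0,q_f))$.
\end{defi}

\begin{exa}\label{ex:graph}
A homomorphism of finite graphs induces a length-preserving functor between their free categories.
This functor is ULF, because a factorization of a path is just a position at which to cut it.
It is finitary, because a finite graph has finitely many vertices and finitely many paths of each length.
\end{exa}

\subsection{The inverse image of a generated set}

Given a functor $p:\cQ\to\cC$ and a set $P$ of spliced arrows in $\cC$, let $p^{-1}P$ be the set of spliced arrows $\alpha_0\gaps\alpha_n$ in $\cQ$ such that $p(\alpha_0)\gaps p(\alpha_n)\in P$.

\begin{lem}\label{lem:inverse}
If $p$ is ULF, then $p^{-1}\gen P=\gen{p^{-1}P}$.
\end{lem}
\begin{proof}
Since $p$ preserves composites, $p^{-1}\gen P$ is $p^{-1}P$-closed, and so it contains $\gen{p^{-1}P}$.

For the other inclusion, let $X$ be the set of arrows of $\cC$ all of whose preimages lie in $\gen{p^{-1}P}$.
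It suffices to show that $X$ is $P$-closed.
Suppose then that $p(\alpha)=w_0u_1w_1\cdots u_nw_n$, with $w_0\gaps w_n\in P$ and all $u_i\in X$.
Lifting one factor at a time, we obtain
\[
  \alpha=\alpha_0\beta_1\alpha_1\cdots\beta_n\alpha_n,\qquad p(\alpha_i)=w_i,\qquad p(\beta_i)=u_i .
\]
Here $\alpha_0\gaps\alpha_n\in p^{-1}P$, and $\beta_i\in\gen{p^{-1}P}$ because $u_i\in X$.
Hence $\alpha\in\gen{p^{-1}P}$.
\end{proof}

\noindent
Now let $M=(\cC,\cQ,p,q_0,q_f)$ be an automaton with $p(q_0)=A$ and $p(q_f)=B$.
Intersecting both sides of the lemma with $\cQ(q_0,q_f)$, applying $p$, and using $p(p^{-1}Y\cap Z)=Y\cap p(Z)$, we find
\begin{equation}\label{eq:intersection}
  \gen P(A,B)\cap\Lang M=p\bigl(\gen{p^{-1}P}(q_0,q_f)\bigr).
\end{equation}

\subsection{Related work}

Cutting a run along the factors of a production is the idea behind the construction of Bar-Hillel, Perles and Shamir \cite{BPS61}, which \cite[Thm.~3.3]{MZ25} recasts as a pullback of operads.
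Both produce a grammar whose nonterminals are triples $(q,R,q')$.
Equation~\eqref{eq:intersection} is what that construction reduces to when $R$ is determined by $q$ and $q'$.
Lemma~\ref{lem:inverse} also follows a familiar algebraic pattern: lifting of factorizations makes $p^{-1}$ preserve products of sets of arrows as well as unions, and such maps preserve least solutions of polynomial equations.
See Kuich and Salomaa \cite{KS86} for this style of reasoning with matrices over semirings, and Rosenthal \cite{Ros96} for the algebra of sets of arrows and its use in automata theory.

\section{The Chomsky-Sch\"utzenberger Representation Theorem}
\label{sec:rep}

We can now prove \cite[Thm.~3.18]{MZ25}.
Afterwards we check that two by-products of the original argument remain available.

\subsection{Representation theorem}

\begin{thm}[Melli\`es and Zeilberger]\label{thm:CS}
For any category $\cC$ and any subset $L\subseteq\cC(A,B)$, the following are equivalent:
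\begin{enumerate}
\item[(i)] $L$ is context-free;
\item[(ii)] $L=h(\CL{\sT,T}\cap\Lang M)$ for some $\cC$-chromatic tree contour language $\CL{\sT,T}$, some automaton $M$ over $\Cont\sT$, and some functor $h:\Cont\sT\to\cC$.
\end{enumerate}
\end{thm}
\begin{proof}
For every finite species $\sT$ with a color $T$, and every automaton $M=(\Cont\sT,\cQ,p,q_0,q_f)$ with $p(q_0)=T^u$ and $p(q_f)=T^d$, equations \eqref{eq:contour} and \eqref{eq:intersection} give
\begin{equation}\label{eq:main}
  \CL{\sT,T}\cap\Lang M=p\bigl(\gen{p^{-1}P_\sT}(q_0,q_f)\bigr).
\end{equation}

(ii)$\Rightarrow$(i).
We may assume that $q_0,q_f$ lie over $T^u,T^d$, since otherwise $L$ is empty and is generated by a grammar with no nodes.
The set $p^{-1}P_\sT$ is finite, because $P_\sT$ is finite and $p$ is finitary.
So $\gen{p^{-1}P_\sT}(q_0,q_f)$ is context-free by Lemma~\ref{lem:chromatic}(b).
Its image under $h\circ p$ is context-free by \eqref{eq:image}, and equals $L$ by \eqref{eq:main}.

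(i)$\Rightarrow$(ii).
Let $L=\Lang G$ with $G=(\cC,\sS,S,\phi)$.
Let $\sT$ be the species whose colors are the pairs $\phi(R)$, and which has a separate node $\bar x:\phi(R_1),\dots,\phi(R_n)\to\phi(R)$ for each node $x:R_1,\dots,R_n\to R$ of $\sS$.
Put $T=\phi(S)$.
Sending each color to itself and $\bar x$ to $\phi(x)$ defines a $\cC$-chromatic grammar, so $\CL{\sT,T}$ is $\cC$-chromatic.
Define two functors on generators by
\begin{align*}
  p&:\Cont\sS\to\Cont\sT, & R^u&\mapsto\phi(R)^u, & R^d&\mapsto\phi(R)^d, & x_i&\mapsto\bar x_i,\\
  h&:\Cont\sT\to\cC,      & (X,Y)^u&\mapsto X,    & (X,Y)^d&\mapsto Y,    & \bar x_i&\mapsto w_i,
\end{align*}
where $\phi(x)=w_0\gaps w_n$.
The types of $\bar x$ and $\phi(x)$ ensure that sources and targets are respected.
By Example~\ref{ex:graph}, $M=(\Cont\sT,\Cont\sS,p,S^u,S^d)$ is an automaton.

As $p$ preserves length and is bijective on edges, the only arrow above $\bar x_i$ is $x_i$.
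Hence $p^{-1}P_\sT=P_\sS$, and by \eqref{eq:contour} equation \eqref{eq:main} becomes
\begin{equation}\label{eq:colors}
  \CL{\sT,T}\cap\Lang M=p(\CL{\sS,S}).
\end{equation}
Finally, $h\circ p$ sends $(R^u,R^d)$ to $\phi(R)$ and $x_0\gaps x_n$ to $\phi(x)$, so it carries the universal grammar of $(\sS,S)$ to $G$.
By \eqref{eq:image}, the image of \eqref{eq:colors} under $h$ is $\Lang G$.
\end{proof}

\begin{exa}
Over the free monoid on $\{a,b\}$, the productions $S\to aRb$, $R\to aSb$ and $S\to\varepsilon$, named $x$, $y$ and $z$, generate the words $a^{2n}b^{2n}$.
Here $\sT$ has one color, so $\gen{P_\sT}$ contains $(\bar x_0{-}\bar x_1)(\bar z_0)=\bar x_0\bar z_0\bar x_1$, which $h$ sends to the unwanted word $ab$.
In $\Cont\sS$ the corresponding expression $(x_0{-}x_1)(z_0)$ is undefined, since $x_0$ ends at $R^u$ while $z_0$ starts at $S^u$.
This is why $M$ rejects that contour word.
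\end{exa}

\subsection{Two consequences}

\begin{rem}
The representation preserves ambiguity.
Send each tree of color $S$ in $\sS$ to the image under $p$ of its value in the universal grammar.
This map is onto $\CL{\sT,T}\cap\Lang M$ by \eqref{eq:colors}.
It is injective, because the corners of index $0$ spell out the tree in prefix notation.
So the parse trees of an arrow $w$ correspond bijectively to the elements of the intersection that $h$ sends to $w$.
\end{rem}

\noindent
The general intersection property \cite[Cor.~3.5]{MZ25}, on which the original proof depends, can now be deduced afterwards.

\begin{cor}
The intersection of a context-free language and a regular language in $\cC(A,B)$ is context-free.
\end{cor}
\begin{proof}
Write the first as $k(\CL{\sS,S})$, with $k=h\circ p$ as above, and let $N=(\cC,\cQ,r,q_0,q_f)$ recognize the second.
Let $\cQ'$ be the subcategory of $\Cont\sS\times\cQ$ formed by the pairs $(c,\alpha)$, of objects or of arrows, with $k(c)=r(\alpha)$.
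Its projection to $\Cont\sS$ is finitary, since the fiber over $c$ is a copy of $r^{-1}(k(c))$.
It is ULF, since lifting $c=c'c''$ to $(c,\alpha)$ means lifting $r(\alpha)=k(c')k(c'')$ to $\alpha$.
With the objects $(S^u,q_0)$ and $(S^d,q_f)$ we get an automaton $N'$ that accepts $c:S^u\to S^d$ exactly when $k(c)\in\Lang N$.
The intersection is thus $k(\CL{\sS,S}\cap\Lang{N'})$.
It is context-free by the proof of (ii)$\Rightarrow$(i), which did not use that the contour language is $\cC$-chromatic.
\end{proof}

\subsection{Related work}

To our knowledge, the only earlier proof of Theorem~\ref{thm:CS} is that of Melli\`es and Zeilberger \cite{MZ25}, whose conference paper \cite{MZ22} already contains the implication (i)$\Rightarrow$(ii).
Our $\sT$, $M$ and $h$ are their $\phi_C\,\sS$, $M_{\mathsf{colors}}$ and $q_{G_{\mathsf{nodes}}}$, and they too pass through \eqref{eq:colors}.
Where we use \eqref{eq:intersection}, they use three properties of ULF functors of operads (Props.~2.17, 2.20 and 2.23), two lemmas on pullbacks (Lemmas~3.1 and 3.2), and the resulting pullback grammar (Thm.~3.3).
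Where we use the equality $p^{-1}P_\sT=P_\sS$, they use a naturality square of the contour / splicing adjunction, the full faithfulness of its comparison with a pullback (Lemma~3.17), and a translation principle (Prop.~1.14).
That comparison is needed because the pullback grammar has extra nonterminals which occur in no production.
A set of spliced arrows does not record these.

The textbook proof of the classical theorem \cite[Lecture~G]{Koz97} starts from Chomsky normal form and singles out encodings of derivations among Dyck words by a list of local conditions; a proof of this kind has been formalized by Roos and Nipkow \cite{RN}.
It concerns free monoids, and the converse implication rests on separately proved closure properties.
The underlying idea, that being a derivation tree is a local property, appears in Thatcher \cite{Tha67}.
Earnshaw and Rom\'an \cite{ER24} extend the contour / splicing method to monoidal categories, and Lei\ss{} \cite{Lei22} represents context-free subsets of monoids inside products of Kleene algebras.
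Both prove statements different from Theorem~\ref{thm:CS}.

\section{Conclusion}

Once composability is left to enforce the nonterminals, both directions of the representation theorem come from one fact: inverse image along an automaton commutes with generation by spliced arrows.
The proof also shows which hypotheses matter.
Lemma~\ref{lem:inverse} uses only the existence of lifted factorizations, so (ii)$\Rightarrow$(i) holds for any functor $p$ that lifts factorizations, uniquely or not, and has finitely many arrows above each corner.
The operadic theory of \cite{MZ25} has uses that we have not touched, such as grammars over arbitrary operads, but the representation theorem can be proved without it.

\end{document}
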